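\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[english]{babel}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{A renewal sequence in a population dynamic\\ with uniform ancestral memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
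We consider a population in which reproduction depends on the empirical distribution of ancestral types, with a mean reproduction matrix of rank one. Bertoin \cite{Ber} obtained sharp first moment estimates for this model, using a marked Yule process and singularity analysis in the complex plane. We give a short real-variable proof of his main theorem. The key is a covariance identity, which shows that the normalized mean population size is a renewal sequence. The only result used without proof is the discrete renewal theorem.
\end{abstract}

\section{Introduction}

Our purpose is to give a simple explanation for the growth of a population model introduced in \cite{Ber}. We first recall the model, and then compare the known approach with the present one.

Let $S$ be a finite set of types, $\bsigma=(\sigma(s))_{s\in S}$ a probability measure with full support, and $\m=(m(s))_{s\in S}$ a nonnegative function with $m_*=\max_S \m>0$. Generations do not overlap. An individual $\mathfrak z$ at generation $n$ remembers the types $s_0,\ldots,s_n$ along its ancestral lineage, $s_n$ being its own. To reproduce, it activates one of these $n+1$ types uniformly at random, and begets children according to a law that depends only on the activated type. The mean reproduction matrix has rank one: if $s$ is activated, then the mean number of children of type $s'$ is $m(s)\sigma(s')$. We write $\Z_n$ for the $n$-th generation, $\E_s$ for the expectation when there is a single ancestor of type $s$, and $\E=\sum_s\sigma(s)\E_s$.

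A special case of the main theorem of \cite{Ber} is that, whenever $m(s)>0$,
\begin{equation}\label{E:size}
\E_s(|\Z_n|)\sim c(s)\,n^{m(s)/m_*-1}M^n,
\qquad\text{where}\quad
\frac1M=\int_1^\infty\frac{\dd x}{\sum_{r\in S}\sigma(r)x^{m(r)+1}}
\end{equation}
and $c(s)>0$ is explicit. The proof there, which is the only one we know of, follows the strategy of Bertoin and Mallein \cite{BM1} for reinforced Galton--Watson processes, itself inspired by the analytic urns of Flajolet and co-authors \cite{FGP,FDP}. A generating function is first computed from a marked Yule process, which involves determining an explosion time. It is then continued analytically to a $\Delta$-domain, by a local inversion at the singularity and by comparing differential equations along complex rays. A transfer theorem \cite[Chapter VI]{FS} concludes.

We shall obtain the same generating function by differentiating an exponential $n$ times, and then stay on the real interval $[0,1)$. The new observation is that $M^{-n}\E(|\Z_n|)$ is a renewal sequence. Its convergence is thus an instance of the theorem of Erd\H{o}s, Feller and Pollard \cite{EFP}. The polynomial correction in \eqref{E:size} then follows from an elementary lemma on convolution recursions, due to Hawkes and Jenkins \cite{HJ}, for which we include a proof.

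The main theorem of \cite{Ber} is stated and proved in Section 2. Section 3 records some by-products of the argument.

\section{Main result}

Fix $\blambda\in\R^S$. For an individual $\mathfrak z$ with ancestral types $s_0,\ldots,s_n$, put
\[\mathcal E_{\blambda}(\mathfrak z)=\exp\big(\lambda(s_0)+\cdots+\lambda(s_n)\big).\]
Keeping the notation of \cite{Ber}, we also set
\[
A(\infty)=\int_1^\infty\frac{\dd x}{\sum_{s\in S}\sigma(s)\e^{\lambda(s)}x^{m(s)+1}}\in(0,\infty),
\qquad
c_*=m_*\sum_{s:\,m(s)=m_*}\sigma(s)\e^{\lambda(s)}.
\]

\begin{theorem}[{\cite[Theorem 1]{Ber}}]\label{TM}
Let $s\in S$ be such that $m(s)>0$. Then, as $n\to\infty$,
\[
\E_s\Big(\sum_{\mathfrak z\in\Z_n}\mathcal E_{\blambda}(\mathfrak z)\Big)
\sim\frac{\e^{\lambda(s)}\,(c_*A(\infty))^{-m(s)/m_*}}{\Gamma(m(s)/m_*)}\;n^{-1+m(s)/m_*}A(\infty)^{-n}.
\]
\end{theorem}

The estimate \eqref{E:size} corresponds to $\blambda\equiv0$, for which $A(\infty)=1/M$.

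\subsection{Connection to a differential equation}

Introduce
\[
w(s)=A(\infty)\sigma(s)\e^{\lambda(s)}\qquad\text{and}\qquad
\varphi(x)=\sum_{s\in S}w(s)\e^{m(s)x}.
\]
The normalization is such that $\int_0^\infty\dd x/\varphi(x)=1$. We can therefore define a smooth increasing bijection $g:[0,1)\to[0,\infty)$ by
\begin{equation}\label{E:g}
\int_{g(t)}^\infty\frac{\dd x}{\varphi(x)}=1-t,
\qquad\text{so that}\quad g'=\varphi(g),\quad g(0)=0.
\end{equation}
For $\alpha\geq0$, we write $f_\alpha=\e^{\alpha g}$.

A smooth function $f$ on $[0,1)$ is called \emph{absolutely monotone} if $f^{(n)}\geq0$ for all $n\geq0$. As Bernstein observed, $f$ is then the sum of its Taylor series at $0$ on the whole of $[0,1)$. Indeed, the remainder
\[R_n(t)=\frac{t^{n+1}}{n!}\int_0^1(1-x)^nf^{(n+1)}(tx)\,\dd x\]
satisfies $0\leq R_n(t)\leq(t/t')^{n+1}R_n(t')\leq(t/t')^{n+1}f(t')$ for $0\leq t<t'<1$.

The formula in the next lemma is equivalent to \cite[Theorem 6]{Ber}. The idea of generating histories by repeated differentiation is borrowed from analytic urns \cite{FGP,FDP}; see also \cite{BFS} for the equation $g'=\varphi(g)$ in the enumeration of increasing trees.

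\begin{lemma}\label{L:gf}
The functions $f_\alpha$ are absolutely monotone, and for all $s\in S$ and $n\geq0$,
\[
\E_s\Big(\sum_{\mathfrak z\in\Z_n}\mathcal E_{\blambda}(\mathfrak z)\Big)
=\e^{\lambda(s)}A(\infty)^{-n}\,\frac{f_{m(s)}^{(n)}(0)}{n!}.
\]
\end{lemma}

\begin{proof}
By \eqref{E:g}, we have $f_\alpha'=\alpha\sum_s w(s)f_{\alpha+m(s)}$. Iterating this identity and writing $\alpha_\ell=\alpha+m(s_1)+\cdots+m(s_\ell)$, with $\alpha_0=\alpha$, we get
\begin{equation}\label{E:iter}
f_\alpha^{(n)}=\sum_{s_1,\ldots,s_n\in S}f_{\alpha_n}\prod_{\ell=1}^n\alpha_{\ell-1}w(s_\ell)\ \geq 0.
\end{equation}
Now take $\alpha=m(s)$. An individual with ancestral types $s,s_1,\ldots,s_{\ell-1}$ has on average $\sigma(s_\ell)\alpha_{\ell-1}/\ell$ children of type $s_\ell$. Hence the mean number of individuals with ancestral types $s,s_1,\ldots,s_n$ is $\frac1{n!}\prod_{\ell=1}^n\alpha_{\ell-1}\sigma(s_\ell)$. Multiply by $\e^{\lambda(s)+\lambda(s_1)+\cdots+\lambda(s_n)}$, sum over $s_1,\ldots,s_n$, and compare with \eqref{E:iter} at $t=0$.
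\end{proof}

\subsection{Renewal analysis of a generating function}

We start by recalling the discrete renewal theorem \cite{EFP}. \emph{If $F$ is the generating function of a probability distribution on $\{1,2,\ldots\}$ with $F'(0)>0$ and finite mean $\mu$, then the coefficients of the power series $1/(1-F)$ converge to $1/\mu$.} These coefficients form the renewal sequence associated with $F$.

\begin{proposition}\label{P1}
The function $F=1-\varphi(0)/\varphi(g)$ is the generating function of a probability distribution on $\{1,2,\ldots\}$ with mean $\varphi(0)m_*$. Moreover, for $0\leq t<1$,
\[
g'(t)=\frac{\varphi(0)}{1-F(t)}=\sum_{n=0}^\infty b_nt^n,
\qquad\text{with } b_n\geq0\ \text{ and }\ \lim_{n\to\infty}b_n=\frac1{m_*}.
\]
\end{proposition}

Before proving the proposition, we explain how it implies Theorem \ref{TM}. The link is the following known fact; see \cite{HJ} and the discussion in \cite{Omey}.

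\begin{lemma}\label{L:HJ}
Let $\beta_n\geq0$ with $\beta_n\to\theta\in(0,\infty)$, and suppose that $f(t)=\sum_{n\geq0}v_nt^n$ satisfies $f(0)=1$ and $f'(t)=f(t)\sum_{n\geq0}\beta_nt^n$ on $[0,1)$. Then
\[v_n\sim\frac{f(\e^{-1/n})}{n\,\Gamma(\theta)}\qquad\text{as }n\to\infty.\]
\end{lemma}

\begin{proof}
Identifying coefficients gives $nv_n=\sum_{j<n}\beta_jv_{n-1-j}$. Set $V_n=v_0+\cdots+v_{n-1}$ and $C=1+\sup_j\beta_j$, so that $0\leq nv_n\leq CV_n$ for $n\geq1$. In particular $v_{n-1-j}=o(V_n)$ for each fixed $j$, and since $\beta_j\to\theta$, it follows that $nv_n\sim\theta V_n$. Thus
\[
\frac{V_{n+1}}{V_n}=1+\frac{\theta+o(1)}{n}
\qquad\text{and}\qquad
1\leq\frac{V_{n+1}}{V_n}\leq1+\frac Cn\leq\Big(\frac{n+1}{n}\Big)^C.
\]
Taking products, we see that for every $x>0$, the ratio $V_{\lceil nx\rceil}/V_n$ converges to $x^\theta$ and is at most $(1+x)^C$. By dominated convergence,
\[
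f(\e^{-1/n})=\int_0^\infty V_{\lceil nx\rceil}\,\e^{-x}\,\dd x\sim\Gamma(\theta+1)V_n\sim\Gamma(\theta)\,nv_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{TM}]
Set $\alpha=m(s)$ and $\theta=\alpha/m_*$. Since $f_\alpha'=\alpha g'f_\alpha$, Proposition \ref{P1} allows us to apply Lemma \ref{L:HJ} to $f_\alpha$, with $\beta_n=\alpha b_n$. By Lemma \ref{L:gf}, this gives
\begin{equation}\label{E:general}
\E_s\Big(\sum_{\mathfrak z\in\Z_n}\mathcal E_{\blambda}(\mathfrak z)\Big)
\sim\e^{\lambda(s)}A(\infty)^{-n}\,\frac{f_\alpha(\e^{-1/n})}{n\,\Gamma(\theta)}.
\end{equation}
Next, $m_*\varphi(x)\sim c_*A(\infty)\e^{m_*x}$ as $x\to\infty$, so \eqref{E:g} yields
\[\e^{-m_*g(t)}\sim c_*A(\infty)(1-t)\qquad\text{as }t\to1-.\]
Hence $f_\alpha(\e^{-1/n})\sim(c_*A(\infty))^{-\theta}n^\theta$, and we conclude by substitution in \eqref{E:general}.
\end{proof}

It remains to establish Proposition \ref{P1}. The issue is the sign of the coefficients of $F$, whose derivative is a multiple of $\varphi'(g)/\varphi(g)$. This ratio is the mean of $\m$ under the probability measure
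\[\pi_s(t)=\frac{w(s)\e^{m(s)g(t)}}{\varphi(g(t))},\qquad s\in S.\]
The idea is to treat the means of all nondecreasing functions of $\m$ at once. Their derivatives are covariances, and the symmetrization familiar from Chebyshev's sum inequality expresses these in terms of means of the same kind.

\begin{lemma}\label{L:key}
For every nondecreasing function $\psi:[0,\infty)\to[0,\infty)$, the function
\[H_\psi=\sum_{s\in S}\psi(m(s))\,\pi_s\]
is absolutely monotone on $[0,1)$.
\end{lemma}

\begin{proof}
Taking logarithmic derivatives gives $\pi_s'=g'\pi_s\sum_r\pi_r\,(m(s)-m(r))$. We sum against $\psi(m(s))$ and group the terms $(r,s)$ and $(s,r)$, which yields
\[
H_\psi'=\sum_{r,s\in S}g'\pi_r\pi_s\,\big(\psi(m(s))-\psi(m(r))\big)\big(m(s)-m(r)\big)^+.
\]
Since $g'\pi_r=w(r)f_{m(r)}$ by \eqref{E:g}, this reads
\begin{equation}\label{E:key}
H_\psi'=\sum_{r\in S}w(r)f_{m(r)}H_{\psi_r},
\quad\text{where }\ \psi_r(y)=\big(\psi(y)-\psi(m(r))\big)\big(y-m(r)\big)^+.
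\end{equation}
Each $\psi_r$ is again nonnegative and nondecreasing.

We now argue by induction on the order of the derivative. Clearly $H_\psi\geq0$. Suppose that $H_\psi^{(k)}\geq0$ for all $k\leq n$ and all $\psi$ as in the statement. Differentiate \eqref{E:key} $n$ times by the Leibniz rule. Because the $f_{m(r)}$ are absolutely monotone, every term is nonnegative, and so $H_\psi^{(n+1)}\geq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
We have $F(0)=0$ and, by \eqref{E:g},
\[F'=\varphi(0)\,\frac{\varphi'(g)}{\varphi(g)}=\varphi(0)H_\psi\qquad\text{for }\psi(y)=y.\]
By Lemma \ref{L:key}, $F$ is absolutely monotone, and hence is a power series with nonnegative coefficients. As $t\to1-$, we have $g(t)\to\infty$, so $F(t)\to1$ and $F'(t)\to\varphi(0)m_*$. This proves the first assertion. Finally, $g'=\varphi(g)=\varphi(0)/(1-F)$ and $F'(0)=\varphi'(0)>0$, so the second follows from the renewal theorem.
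\end{proof}

As an illustration, suppose that $S=\{0,1\}$ and $m(s)=s$. Then \eqref{E:g} gives $w(0)/\varphi(g(t))=1-\e^{-w(0)(1-t)}$, and we recognize in $F$ the generating function of a Poisson variable with parameter $w(0)$ conditioned to be positive.

\section{Some by-products of the renewal approach}

Proposition \ref{P1} also provides information at every fixed generation.

\begin{corollary}\label{C1}
The sequence $(M^{-n}\E(|\Z_n|))_{n\geq0}$ is the renewal sequence of a distribution with mean $m_*/M$. In particular, for all $n,k\geq0$,
\[\E(|\Z_n|)\,\E(|\Z_k|)\leq\E(|\Z_{n+k}|)\leq M^{n+k}.\]
\end{corollary}

\begin{proof}
Take $\blambda\equiv0$, so that $\varphi(0)=A(\infty)=1/M$. As $g'=\sum_sw(s)f_{m(s)}$, Lemma \ref{L:gf} shows that $M^{-n}\E(|\Z_n|)=b_n/\varphi(0)$. This is the $n$-th coefficient of $1/(1-F)$, that is, the probability that a random walk started from $0$, whose steps have generating function $F$, visits $n$. The inequalities follow, the first one by the Markov property.
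\end{proof}

\begin{remark}
The argument does not require $S$ to be finite. Let $\bsigma$ be a probability measure on a measurable space, let $\m\geq0$ and $\blambda$ be bounded and measurable, and let $m_*>0$ be the essential supremum of $\m$. Sums over $S$ become integrals, which can be differentiated under the integral sign by boundedness, and we still have $A(\infty)<\infty$ and $\varphi'(x)/\varphi(x)\to m_*$ as $x\to\infty$. Hence Proposition \ref{P1}, the estimate \eqref{E:general} and Corollary \ref{C1} remain valid. So does Theorem \ref{TM}, provided that $\bsigma(\m=m_*)>0$.
\end{remark}

\end{document}
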